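\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\Lam}{{\mathcal L}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\type}{\operatorname{type}}

\title{Packing multiway cuts via laminar cut bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the multiway cut packing problem, $k$ sets of terminals in an
undirected graph must each be given a multiway cut, and the number of
cuts using an edge $e$ should be small compared with its capacity
$c_e$. Barman and Chawla (SODA'09) showed how to reach load $8c_e+4$
whenever the natural linear program is feasible, which gives a
$12$-approximation. We reach load $\lceil(2-2/r)c_e\rceil+2\le 2c_e+2$,
where $r$ is the size of the largest terminal set, and obtain a
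$4$-approximation. For every $r$ this load is within an additive $2$ of
the best that the linear program can certify.

When all terminal sets are pairs, the load is $c_e+2$ and the
approximation ratio is $3$. We prove that both are optimal unless
P${}={}$NP: it is NP-hard to tell whether the pairs have edge-disjoint
cuts or every solution uses some edge three times. In particular, the
general problem is NP-hard to approximate within a factor of $2$.
\end{abstract}

\section{Introduction}

An instance of {\em multiway cut packing} (MCP) consists of an undirected
graph with edge capacities and $k$ terminal sets, called commodities. For
each commodity we must choose a set of edges whose removal disconnects
its terminals from one another. The load of an edge is the number of
commodities that choose it, and the objective is to minimize the largest
ratio of load to capacity.

Rabani, Schulman and Swamy~\cite{RSS} arrived at this problem while
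studying how to complete a partial labeling of a graph so that adjacent
labels differ in few coordinates. They gave an $O(\log n/\log\log n)$
approximation on $n$-vertex graphs. Barman and Chawla~\cite{BC} found the
first constant-factor approximation, and to our knowledge it has remained
the best. With capacities scaled so that the optimum is $1$, their
algorithm has load at most $8c_e+4$ on each edge $e$, and hence ratio
$12$. Their NP-hardness proof excludes ratios below $2$.

{\bf Our results \& techniques.} We narrow the range $[2,12]$ to $[3,4]$,
and close it for {\em $s$-$t$ cut packing}, the case in which every
commodity is a pair.

\begin{center}
\begin{tabular}{l|cc|ccc}
Commodities & Load in \cite{BC} & Ratio & New load & New ratio & Lower bound\\
\hline
arbitrary & $8c_e+4$ & $12$ & $2c_e+2$ & $4$ & $3$ (new)\\
pairs & $8c_e+4$ & $12$ & $c_e+2$ & $3$ & $3$ (new)\\
pairs with a common sink & $c_e+2$ & $3$ & $c_e+1$ & $2$ & $2$ \cite{BC}
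\end{tabular}
\end{center}

The last row is essentially due to Barman and Chawla. Their introduction
announces $c_e+1$, and their main theorem has $c_e+2$ only because of a
discretization error, which our method does not incur.

We keep the two-stage plan of~\cite{BC}: first find a fractional solution
whose cuts form a laminar family, then round it. The difference lies in
what a commodity asks for. In place of one cut around each terminal, we
ask for cuts that form a {\em basis} of a vector space attached to the
commodity. Laminarity then comes for free, since every optimal solution
of a suitable linear program over bases is laminar. Rounding also becomes
simple. A cut in a laminar family is the sum of its children, so in any
basis it can be exchanged for one of them. We use such exchanges to push
all fractional parts down to single vertices, and round up there.

The hardness proof combines two reductions from label cover. The first
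produces a graph in which, on no-instances, doubling the capacities falls
short of doubling the number of cuts promised on yes-instances. The
second forces some copy of this graph to serve almost twice as many
terminals as it would have to on a yes-instance.

{\bf Related work.} The fact that a non-crossing family of minimum cuts
serves all pairs of vertices is due to Gomory and Hu~\cite{GH}. For its
interpretation in terms of minimum-weight bases, see Hassin~\cite{Has}
and Bunke, Hamacher, Maffioli and Schwahn~\cite{BHMS}. We prove the
version of this theory that we need. The factor $2-2/r$ comes from the
usual analysis of isolating cuts, which goes back to Dahlhaus et
al.~\cite{DJPSY}. Our first reduction concerns maximizing the number of
cuts that fit in a graph, a problem studied by Caprara, Panconesi and
Rizzi~\cite{CPR}. It starts from the set cover reduction of Lund and
Yannakakis~\cite{LY}. The second uses agreement among many provers, an
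idea of Feige~\cite{Fei}. Its tests distinguish ``slightly more than
half'' from ``all'', as in the $(2+\varepsilon)$-SAT problem of Austrin,
Guruswami and H{\aa}stad~\cite{AGH}.

\section{Definitions and results}

Let $G=(V,E)$ have positive integer capacities $c_e$, and let the
commodities be $S_1,\dots,S_k\subseteq V$, with $2\le |S_a|\le r$. A
solution consists of edge sets $E_1,\dots,E_k$ such that no component of
$(V,E\setminus E_a)$ contains two vertices of $S_a$. Its load on $e$ is
$\ell_e=|\{a:e\in E_a\}|$, and $\OPT$ is the least possible value of
$\max_e\ell_e/c_e$. In the {\em common-sink} case, $S_a=\{s_a,t\}$ for a
fixed vertex $t$. We write $\tau_e\in\{0,1,2\}$ for the number of
endpoints of $e$ that lie in $\bigcup_a S_a$.

The relaxation used in~\cite{RSS,BC} asks for semimetrics
$d_1,\dots,d_k$ on $V$ with
\begin{equation}
d_a(s,t)\ge 1\quad(a\in[k],\ s\ne t\in S_a),\qquad\qquad
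\sum_a d_a(e)\le c_e\quad(e\in E).
\tag{MCP-LP}\label{lp}
\end{equation}
It is feasible if some solution has $\ell_e\le c_e$ for all $e$: let
$d_a$ be $0$ within the components of $(V,E\setminus E_a)$ and $1$
between them.

For $X\subseteq V$, let $\delta(X)$ be the set of edges with exactly one
end in $X$. Fix a root $\rho\in V$, taking $\rho=t$ in the common-sink
case. From now on a {\em cut} is a nonempty subset of
$V\setminus\{\rho\}$. A proper subset of $V$ containing $\rho$ is
represented by its complement. A family of cuts is {\em laminar} if any
two of its members are nested or disjoint.

To commodity $a$ we attach the space of real functions on $S_a$ modulo
the constant functions, which has dimension $|S_a|-1$. Let $[X]_a$ be the
class of the indicator function of $X\cap S_a$. Complementing $X$ only
changes the sign of $[X]_a$.

\begin{definition}
An {\em $a$-basis} is a set $B$ of $|S_a|-1$ cuts such that the vectors
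$[X]_a$, $X\in B$, are linearly independent.
\end{definition}

Bases have two properties that we use repeatedly.
\begin{description}
\item[Separation.] If $B$ is an $a$-basis, then $\bigcup_{X\in B}\delta(X)$
is a multiway cut for $S_a$. Indeed, if no member of $B$ separated two
terminals $s$ and $t$, then every function in the span of $B$ would take
equal values at $s$ and $t$.
\item[Exchange.] If $X$ belongs to an $a$-basis $B$, and $[X]_a$ is in
the span of $[Y_1]_a,\dots,[Y_p]_a$, then $B-X+Y_i$ is an $a$-basis for
some $i$. Indeed, some $[Y_i]_a$ lies outside the span of $B-X$.
\end{description}

\begin{definition}
A {\em fractional basis packing} gives each $a$-basis $B$ a weight
$z_{a,B}\ge0$, with $\sum_B z_{a,B}=1$ for every $a$. The {\em mass} of a
cut $X$ is $y_X=\sum_a\sum_{B\ni X}z_{a,B}$, and the {\em load} of an
edge $e$ is $\sum_{X:e\in\delta(X)}y_X$. The packing is {\em laminar} if
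the cuts of positive mass form a laminar family.
\end{definition}

Packings are represented by listing their nonzero weights, which are
rational. The first lemma is proved in Section~\ref{sec:lam}.

\begin{lemma}\label{lem:lam}
In polynomial time one can either find a laminar fractional basis packing
with load at most $(2-2/r)c_e$ on every edge $e$, or conclude that
\eqref{lp} is infeasible.
\end{lemma}

The next two are proved in Section~\ref{sec:round}. In both, the numbers
$C_e$ need not be integers.

\begin{lemma}\label{lem:cs}
In the common-sink case, a laminar fractional basis packing with loads at
most $C_e$ can be rounded in polynomial time to a solution with
$\ell_e\le\lceil C_e\rceil+1$.
\end{lemma}

\begin{lemma}\label{lem:round}
For arbitrary commodities, algorithm {\em Push-Down} rounds a laminar
fractional basis packing with loads at most $C_e$, in polynomial time, to
a solution with $\ell_e\le\lceil C_e\rceil+\tau_e$.
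\end{lemma}

Together they give our algorithmic result.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm that, whenever
\eqref{lp} is feasible, finds a solution with
\[
\ell_e\le\lceil(2-2/r)c_e\rceil+\tau_e\le 2c_e+2\qquad\text{for all }e\in E.
\]
Thus $\ell_e\le c_e+2$ for $s$-$t$ cut packing. In the common-sink case
one can achieve $\ell_e\le c_e+1$. Consequently the MCP, $s$-$t$ cut
packing and the common-sink case can be approximated within factors $4$,
$3$ and $2$, respectively.
\end{theorem}

\begin{proof}
The load bounds follow from the three lemmas. For the ratios, assume
$\OPT>0$, as otherwise empty edge sets suffice. Then $\OPT$ is one of the
numbers $\lambda=j/c_e$ with $j\in[k]$ and $e\in E$. For each such
$\lambda$ use the capacities $c'_e=\lfloor\lambda c_e\rfloor$ and
contract the edges with $c'_e=0$. Discard $\lambda$ if this merges two
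terminals of one commodity, and otherwise run the algorithm. It succeeds
for $\lambda=\OPT$, so the least successful $\lambda$ is at most $\OPT$.
Contracted edges get load $0$. On the other edges $2c'_e+2\le4c'_e$,
$c'_e+2\le 3c'_e$ and $c'_e+1\le2c'_e$.
\end{proof}

The term $\lceil(2-2/r)c_e\rceil$ cannot be avoided when rounding
\eqref{lp}. Take a star with $r$ leaves and edges of capacity $c$, and
$2c$ commodities, each consisting of all the leaves. Giving every edge
length $1/2$ is feasible. Each multiway cut uses at least $r-1$ edges, so
some edge has load at least $\lceil(2-2/r)c\rceil$.

Our second theorem is proved in Section~\ref{sec:hard}.

\begin{theorem}\label{thm:hard}
For $s$-$t$ cut packing with unit capacities, it is NP-hard to
distinguish $\OPT\le1$ from $\OPT\ge3$.
\end{theorem}

Hence, unless P${}={}$NP, neither the ratio $3$ nor the additive term in
$c_e+2$ can be lowered for $s$-$t$ cut packing.

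\section{Rounding laminar basis packings}\label{sec:round}

Throughout this section $\Lam$ is the family of cuts of positive mass in
the given packing, together with all singletons $\{v\}$, $v\ne\rho$. It
is laminar, so $|\Lam|<2|V|$. The {\em children} of $X\in\Lam$ are its
maximal proper subsets in $\Lam$. If $|X|\ge2$, they partition $X$.

\subsection{The common sink case (proof of Lemma~\ref{lem:cs})}

The following is a short form of the innermost-first rounding
of~\cite{BC}. Here an $a$-basis is a single cut containing $s_a$. For
$X\in\Lam$ put $T(X)=\{a:s_a\in X\}$ and
$\sigma(X)=\sum_{Y\subseteq X}y_Y$. Then $\sigma(X)\le|T(X)|$, with
equality when $X$ is maximal in $\Lam$.

Go through $\Lam$ in order of increasing size. At $X$, assign the cut $X$
to commodities of $T(X)$ that have no cut yet, for as long as fewer than
$\lceil\sigma(X)\rceil$ members of $T(X)$ have one. By the equality for
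maximal sets, every commodity receives a cut.

Let $n_Y$ be the number of commodities that receive $Y$, and let
$\nu(X)=\sum_{Y\subseteq X}n_Y$. By construction $\nu(X)\ge\sigma(X)$ for
all $X\in\Lam$, and $\nu(X)<\sigma(X)+1$ if $n_X>0$. Consider an edge
$e=uv$, and let $X$ be the largest assigned cut containing $u$ but not
$v$, if there is one. From $\nu(X)<\sigma(X)+1$ subtract
$\nu(Y)\ge\sigma(Y)$ for every $Y\in\Lam$ that is maximal subject to
$Y\subseteq X\setminus\{u\}$. This leaves
\[
\sum_{Y:\,u\in Y\subseteq X}n_Y<1+\sum_{Y:\,u\in Y\subseteq X}y_Y .
\]
So the number of assigned cuts containing $u$ but not $v$ is less than
one plus the mass of the cuts containing $u$ but not $v$. The same holds
with $u$ and $v$ interchanged. Hence $\ell_e<C_e+2$, that is,
$\ell_e\le\lceil C_e\rceil+1$. \qed

\subsection{The general case (proof of Lemma~\ref{lem:round})}

In general we work in the opposite direction, from the outermost cuts
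inward. The algorithm is shown in Figure~\ref{fig:push}.

\begin{figure}[ht]
\small
\rule{\textwidth}{0.4pt}
{\bf Input:} A laminar fractional basis packing $z$.\\
{\bf Output:} An $a$-basis $B_a$ for each commodity $a$.\\
\rule{\textwidth}{0.4pt}
\begin{enumerate}
\item For each $X\in\Lam$ with $|X|\ge2$, in order of decreasing size:
\begin{enumerate}
\item Let $y_X$ be the current mass of $X$. Among the weighted pairs
$(a,B)$ with $X\in B$, select pairs of total weight
$y_X-\lfloor y_X\rfloor$, splitting one pair in two if necessary.
\item In each selected pair, replace $X$ by a child $Y$ of $X$ for which
$B-X+Y$ is an $a$-basis.
\end{enumerate}
\item Put $y^*_X=\lceil y_X\rceil$ for all $X\in\Lam$.
\item By matroid intersection, find $a$-bases $B_a\subseteq\Lam$ such
that each $X$ belongs to at most $y^*_X$ of them.
\end{enumerate}
\rule{\textwidth}{0.4pt}
\caption{Algorithm {\em Push-Down}}\label{fig:push}
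\end{figure}

We first check that the steps can be carried out. The vector $[X]_a$ is
the sum of the vectors of the children of $X$, so the exchange property
provides the child needed in Step~1(b). Each iteration creates at most
one new pair, and all weights keep a common denominator. The mass of $X$
does not change after $X$ is processed. Thus at the end of Step~1 we have
a fractional basis packing supported on $\Lam$ in which only singletons
can have non-integral mass.

For Step~3 consider two matroids on $[k]\times\Lam$. In the first, a set
$I$ is independent if for each $a$ the vectors $[X]_a$ with $(a,X)\in I$
are linearly independent. In the second, $I$ is independent if for each
$X$ it contains at most $y^*_X$ pairs $(a,X)$. The point
$p_{a,X}=\sum_{B\ni X}z_{a,B}$, computed after Step~1, lies in the
independence polytopes of both matroids. Its coordinates sum to
$\sum_a(|S_a|-1)$. By Edmonds' theorem~\cite{Edm}, the intersection of
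two such polytopes is the convex hull of the common independent sets, and
a largest common independent set can be found in polynomial time. It
therefore has $\sum_a(|S_a|-1)$ elements, and so consists of a basis for
each commodity. By the separation property, the sets
$E_a=\bigcup_{X\in B_a}\delta(X)$ form a solution.

It remains to bound the load of an edge $e=uv$. Moving mass from $X$ to a
child $Y$ increases the fractional load of $e$ only if $X$ contains both
$u$ and $v$ while $Y$ contains exactly one of them. Then $X$ is the
smallest member of $\Lam$ containing both. This happens in at most one
iteration, and that iteration moves less than one unit of mass. After
Step~1 the load of $e$ is therefore less than $C_e+1$.

In Step~2 the load of $e$ can increase only through the cuts $\{u\}$ and
$\{v\}$, by less than one each. The singleton of a non-terminal has
vector zero for every commodity, so it is in no basis and its mass is
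zero. Hence
\[
\ell_e\le\sum_{X:e\in\delta(X)}y^*_X<C_e+1+\tau_e ,
\]
and since $\ell_e$ is an integer, $\ell_e\le\lceil C_e\rceil+\tau_e$. \qed

\section{Constructing laminar basis packings}\label{sec:lam}

We first obtain a packing that need not be laminar, and then show that
laminarity costs nothing.

\subsection{From semimetrics to bases}

\begin{lemma}\label{lem:balls}
If \eqref{lp} is feasible, there is a fractional basis packing with loads
at most $(2-2/r)c_e$.
\end{lemma}

\begin{proof}
Fix $a$. Choose $\theta$ uniformly in $(0,1/2)$ and form the balls
$X_s=\{v:d_a(s,v)<\theta\}$ for $s\in S_a$. Omit one of them, chosen
uniformly and independently of $\theta$. Since $X_s\cap S_a=\{s\}$, the
remaining balls represent an $a$-basis. Let $z_{a,B}$ be the probability
of obtaining $B$.

Put $g_s(v)=\max\{0,1/2-d_a(s,v)\}$. An edge $uv$ lies in $\delta(X_s)$
with probability $2|g_s(u)-g_s(v)|$. We claim that
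$\sum_s|g_s(u)-g_s(v)|\le d_a(u,v)$. At any vertex at most one $g_s$ is
positive. If $g_s(u)>0$ and $g_t(v)>0$ with $s\ne t$, the sum equals
$1-d_a(s,u)-d_a(t,v)\le d_a(u,v)$. Otherwise the sum has at most one
nonzero term, and the triangle inequality bounds it. So commodity $a$
contributes at most $2(1-1/|S_a|)\,d_a(u,v)$ to the load of $uv$. Summing
over $a$ proves the lemma.
\end{proof}

\subsection{Obtaining laminarity without loss}

For edge weights $w\ge0$, define
\[
f_w(X)=|X|\,|V\setminus X|+\sum_{e\in\delta(X)}w_e .
\]
This is the cut function of a complete graph on $V$ with strictly
positive weights. Call a cut {\em critical} if, for some pair of
vertices, it minimizes $f_w$ among the cuts separating that pair.

\begin{lemma}\label{lem:critical}
The family of all critical cuts is laminar.
\end{lemma}

\begin{proof}
Write $f=f_w$. Suppose that critical cuts $X$ and $Y$ are neither nested
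nor disjoint. Both avoid $\rho$, so all four {\em corners} $X\cap Y$,
$V\setminus(X\cup Y)$, $X\setminus Y$, $Y\setminus X$ are nonempty. Call
the first two {\em opposite}, and likewise the last two. For opposite
corners $A,A'$,
\begin{equation}\label{eq:strict}
f(A)+f(A')<f(X)+f(Y),
\end{equation}
because the difference between the two sides is twice the weight between
the other two corners.

Let $I$ consist of the two corners that contain a pair for which $X$ is a
minimum cut, and define $J$ in the same way for $Y$. A corner in $I$ also
separates the first pair, so it has $f\ge f(X)$. Similarly a corner in
$J$ has $f\ge f(Y)$. By \eqref{eq:strict}, $I$ is disjoint from the set
$J'$ of corners opposite to those in $J$.

Now $J'$ has one corner on each side of $Y$, and hence so does its
complement $I$. Since $I$ also has one corner on each side of $X$, it is
an opposite pair, and $J=J'$ is the other opposite pair. Applying
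\eqref{eq:strict} to $I$ gives $f(X)<f(Y)$, and applying it to $J$ gives
$f(Y)<f(X)$, a contradiction.
\end{proof}

Let the {\em cost} of a basis $B$ be $f_w(B)=\sum_{X\in B}f_w(X)$.

\begin{lemma}\label{lem:minbasis}
Every minimum-cost $a$-basis consists of critical cuts. Given rational
$w\ge0$, such a basis can be found in polynomial time.
\end{lemma}

\begin{proof}
For every pair $u,v$ of vertices compute a cut $M_{uv}$ that separates
them and minimizes $f_w$. Let $X$ be any cut, and consider the family
\[
\{M_{uv}:u\in X,\ v\notin X\}\cup\{V\},
\]
which is laminar by Lemma~\ref{lem:critical}. From each member remove its
maximal proper subsets in the family. The resulting pieces partition $V$,
and their indicator functions are linear combinations of those of the
members. No member separates two vertices of the same piece, so no piece
meets both $X$ and $V\setminus X$. Thus $X$ is a union of pieces, and
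$[X]_a$ is in the span of the vectors $[M_{uv}]_a$ with $u\in X$,
$v\notin X$.

By the exchange property, $X$ can be replaced in any $a$-basis by one of
these cuts. Each of them has $f_w(M_{uv})\le f_w(X)$, and all these
inequalities are strict if $X$ is not critical. This proves the first
claim. It also shows that some minimum-cost basis uses only the computed
cuts, and the matroid greedy algorithm finds one among them.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lam}]
Put $C_e=(2-2/r)c_e$. Consider the linear program, in the variables
$z_{a,B}$, that minimizes $\sum_X|X|\,|V\setminus X|\,y_X$ over
fractional basis packings with loads at most $C_e$. By
Lemma~\ref{lem:balls} it is feasible whenever \eqref{lp} is. Its dual is
\[
\max\ \sum_a\mu_a-\sum_eC_ew_e\quad\text{subject to}\quad
w\ge0,\qquad \mu_a\le f_w(B)\ \text{ for all $a$ and all $a$-bases $B$}.
\]
The dual is feasible and has polynomially many variables, and
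Lemma~\ref{lem:minbasis} gives a separation oracle for it. The ellipsoid
method~\cite{GLS} therefore runs in polynomial time, and either shows
that the primal is infeasible or returns an optimal primal solution $z$
with polynomially many nonzero entries.

In the latter case let $(\mu,w)$ be an optimal dual solution. If
$z_{a,B}>0$, complementary slackness gives $f_w(B)=\mu_a$, so $B$ is a
minimum-cost $a$-basis. The function $f_w$ is the same for all
commodities. By Lemma~\ref{lem:minbasis} every cut of positive mass is
critical for it, and by Lemma~\ref{lem:critical} the packing is laminar.
\end{proof}

\section{Hardness of approximation}\label{sec:hard}

We now prove Theorem~\ref{thm:hard}. We use the following standard
consequence of the PCP theorem and parallel repetition~\cite{Raz}; for
the regular form see~\cite[Section~2]{Fei}.

\medskip\noindent{\bf Label cover.} {\em For every $\eta>0$ there are
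constants $m,m',\Delta$ and a polynomial-time reduction that maps a 3-CNF
formula $\varphi$ to a bipartite graph with sides $U,U'$, regular on each
side with degrees between $1$ and $\Delta$, and to a surjection
$\pi_e:[m]\to[m']$ for each edge $e$, with the following property. Say
that a labeling $\psi$, with values in $[m]$ on $U$ and in $[m']$ on
$U'$, satisfies the edge $e=uv$ (where $u\in U$) if
$\pi_e(\psi(u))=\psi(v)$. If $\varphi$ is satisfiable, some labeling
satisfies all edges. Otherwise no labeling satisfies more than an $\eta$
fraction of them.}
\medskip

A {\em $q$-star} is a sequence of $q$ edges $e_i=u_iv$, not necessarily
distinct, with a common end $v\in U'$. In a uniformly random $q$-star
each $e_i$ is a uniform edge, and each $u_i$ is uniform in $U$. Suppose
that $\varphi$ is unsatisfiable and that each $u\in U$ has a list
$L(u)\subseteq[m]$ of size at most $t$. Then, for a random $2$-star,
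\begin{equation}\label{eq:agree}
\Pr\bigl[\pi_{e_1}(L(u_1))\cap\pi_{e_2}(L(u_2))\ne\emptyset\bigr]\le t^2\eta .
\end{equation}
To see this, label each $u$ by a random member of $L(u)$. Independently,
label each $v\in U'$ by choosing a random edge $e_2=u_2v$ and projecting
a random member of $L(u_2)$. Use arbitrary labels where a list is empty.
The expected fraction of satisfied edges is at least $t^{-2}$ times the
left side of \eqref{eq:agree}.

\subsection{Doubling the capacities}

In the next lemma, collections of sets may contain repetitions. The load
of an edge $e$ is the number of members $X$ with $e\in\delta(X)$.

\begin{lemma}\label{lem:double}
There is an integer constant $\kappa$ and a polynomial-time reduction
that maps $\varphi$ to a graph $H$ with positive integer capacities
$c_e\le6$, a vertex $h$, and integers $N$ and $K\ge4$, such that
$N\le4(|V(H)|-1)\le\kappa K$ and the following hold.
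\begin{enumerate}
\item[(i)] If $\varphi$ is satisfiable, there is a collection of $N$
nonempty subsets of $V(H)\setminus\{h\}$ with loads at most $c_e$, in
which each vertex occurs at most four times.
\item[(ii)] If $\varphi$ is unsatisfiable, every collection of nonempty
subsets of $V(H)\setminus\{h\}$ with loads at most $2c_e$ has fewer than
$2N-K$ members.
\end{enumerate}
\end{lemma}

\begin{proof}
{\em A hitting set instance.} Apply the label cover reduction with
$\eta=1/4000$, and let $K=|U|$. By taking disjoint copies we may assume
$K\ge4$. The elements of the instance are the pairs in $U\times[m]$. For
each $2$-star and each $A\subseteq[m']$ there is a hyperedge
\[
\{(u_1,x):\pi_{e_1}(x)\in A\}\cup\{(u_2,x):\pi_{e_2}(x)\notin A\}.
\]
The hyperedges are nonempty and have total size $O(K)$. If $\psi$
satisfies all edges, then the $K$ elements $(u,\psi(u))$ hit every
hyperedge.

If $\varphi$ is unsatisfiable, every hitting set has more than $10K$
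elements. For suppose that one has at most $10K$, and let $L(u)$ be the
set of labels that it pairs with $u$. For every $2$-star the two
projected lists intersect, since otherwise the hyperedge with
$A=\pi_{e_2}(L(u_2))$ is missed. At most a quarter of the lists have more
than $40$ members. After emptying these, the probability in
\eqref{eq:agree} is still at least $1/2>40^2\eta$, a contradiction.

\smallskip
{\em The graph.} For each element $\beta$ create a vertex $h_\beta$, and
join it to $h$ by an edge of capacity $2$. For each hyperedge containing
$\beta$ create a {\em switch}. This is a $4$-cycle with edges of capacity
$2$, in which each cycle vertex $v$ is joined to $h_\beta$ by a {\em leg}
$v,\bar v,h_\beta$. Here $\bar v$ is a new vertex and both edges of the
leg have capacity $1$. Two adjacent cycle vertices are named the
{\em entry} and the {\em exit} of the switch. The {\em block} of $\beta$
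consists of $h_\beta$ and the vertices of its switches. Let $N_\beta$ be
two plus six times the number of these switches, and let
$N=\sum_\beta N_\beta-2K$.

Finally, put the switches of each hyperedge in some order, and add
{\em link} edges: one of capacity $2$ from $h$ to the first entry, one of
capacity $6$ from each exit to the next entry, and one of capacity $2$
from the last exit to $h$. A block has at least $N_\beta/4$ vertices, and
$|V(H)|=O(K)$, so the size bounds hold.

\smallskip
{\em Proof of (i).} Fix a hitting set of size $K$. For each $\beta$
outside it, take the whole block of $\beta$ twice. In each switch declare
two opposite cycle vertices {\em high} and the other two {\em low}. Take
the sets $\{v\}$ and $\{v,\bar v\}$ for each high $v$, and the set
$\{\bar v\}$ for each low $v$. This gives $N$ sets, and respects the
capacities of all edges other than links. Every vertex is in at most four
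sets. Low vertices, and all vertices in blocks of the hitting set, are in
at most two.

In each hyperedge mark one switch whose element is in the hitting set.
Make the entries low up to and including the marked switch, and make the
exits low after it. Then the first entry and the last exit are in at most
two sets each, and so is at least one end of every link of capacity $6$.
The capacities of the links are therefore respected too.

\smallskip
{\em Proof of (ii).} Fix a collection with loads at most $2c_e$, and let
$n_\beta$ be the number of its members that meet the block of $\beta$.
For a fixed $\beta$, give weight $2$ to the edge $hh_\beta$, weight $1$
to the leg edges of the block, weight $1/2$ to its cycle edges, and
weight $0$ to all other edges. The weighted sum of the capacities $c_e$
is $2N_\beta$.

If a member $X$ meets the block, then $\delta(X)$ has weight at least
$2$. This is clear if $h_\beta\in X$. Otherwise each leg that meets $X$
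contributes at least $1$. If only one leg $v,\bar v,h_\beta$ meets $X$,
then either $v\notin X$ and both edges of this leg are cut, or $v\in X$
and two cycle edges are cut as well. It follows that
$n_\beta\le2N_\beta$.

Suppose that $n_\beta=2N_\beta$. Then every edge of positive weight has
load exactly $2c_e$, and every member that meets the block has boundary
weight exactly $2$. So exactly four members contain $h_\beta$, and each
of them contains the whole block. No other member contains both the entry
and the exit of a switch of this block: it would cut two legs, and also
either a cycle edge or the other two legs. Exactly four members cut the
cycle edge between the entry and the exit. Writing $D(v)$ for the number
of members containing $v$, we get
\begin{equation}\label{eq:twelve}
D(\text{entry})+D(\text{exit})=12
\end{equation}
for every switch of the block.

Call $\beta$ {\em perfect} if $n_\beta=2N_\beta$ and no member meets both
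the block of $\beta$ and another block. Suppose that all $p$ elements of
some hyperedge are perfect. No member contains both ends of one of its
links, so by \eqref{eq:twelve} its links carry total load $12p$. Their
doubled capacities sum to only $8+12(p-1)$. Hence the imperfect elements
form a hitting set, and there are more than $10K$ of them.

Let $P$ be the size of the collection, and let $b(X)\ge1$ be the number
of blocks that the member $X$ meets. Then
\[
2\sum_\beta N_\beta-P=\sum_\beta(2N_\beta-n_\beta)+\sum_X(b(X)-1).
\]
As $b(X)\le2(b(X)-1)$ when $b(X)\ge2$, the number of imperfect elements
is at most twice the right side. Therefore
$P<2\sum_\beta N_\beta-5K=2N-K$.
\end{proof}

\subsection{Doubling the demand (proof of Theorem~\ref{thm:hard})}

Given $\varphi$, construct $H,h,N,K$ as in Lemma~\ref{lem:double}. Place
four {\em slots} at every vertex of $H$ other than $h$, and let $R$ be
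the number of slots, so that $N\le R\le\kappa K$. Put $q=4\kappa$, and
divide the slots into $q$ {\em classes}, each of size at most
$Q=\lceil R/q\rceil$. Then
\begin{equation}\label{eq:Q}
2Q\le K/2+2\le K .
\end{equation}
Apply the label cover reduction to $\varphi$ a second time, now with
$\eta=1/(9q^2)$. From here on $U$, $m$ and $\pi_e$ refer to this second
instance. Our graph consists of {\em ladders} and {\em tests}, which are
connected to one another only through a root $\rho$.

\medskip\noindent{\bf Ladders.} There is a ladder for each $u\in U$ and
each $j\in\{0,\dots,m\}$. It has layers
$Z_0=\{\rho\},Z_1,\dots,Z_{2m},Z_{2m+1}=\{s\}$, where $s$ is a new
vertex. Consecutive layers are joined by a complete bipartite graph with
unit capacities. The ladder carries three commodities $\{s,\rho\}$. We
call $Z_1,\dots,Z_{2m}$ {\em inner layers of $u$}, and give them the
{\em types}
\[
\type(Z_{2x-1})=\{1,\dots,j\}\cup\{x\},\qquad
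\type(Z_{2x})=\{j+1,\dots,m\}\cup\{x\}\qquad(x\in[m]).
\]
Each inner layer starts with one non-terminal vertex. The tests add
further vertices to it.

\medskip\noindent{\bf Tests.} A {\em pattern} consists of a $q$-star
$(e_i=u_iv)_{i\le q}$ and, for each $i$, two inner layers $Y_i,Y_i'$ of
$u_i$, such that the $q$ sets
\[
\pi_{e_i}\bigl(\type(Y_i)\cap\type(Y'_i)\bigr)
\]
are pairwise disjoint. The layers $Y_i,Y'_i$ may coincide, and may come
from different ladders of $u_i$. For each pattern we create $2q(4m+2)+1$
tests. A test is a fresh copy of $H$ whose vertex $h$ is joined to $\rho$
by an edge of capacity $R-N+Q$. For every $i$, each slot of class $i$ in
the test carries two commodities. One pairs the vertex of the slot with a
new vertex added to $Y_i$, and the other pairs it with a new vertex added
to $Y'_i$.

Since $q$, $m$ and $\Delta$ are constants, the construction takes
polynomial time.

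\begin{lemma}\label{lem:yes}
If $\varphi$ is satisfiable, there is a solution with $\ell_e\le c_e$ for
all $e$.
\end{lemma}

\begin{proof}
Let $\psi$ satisfy all edges. Call an inner layer of $u$ {\em open} if
its type does not contain $\psi(u)$. All other layers, including the two
ends of each ladder, are {\em closed}. Every commodity with a terminal in
an open layer takes the singleton of that terminal as its cut. The types
of two consecutive inner layers cover $[m]$, so no two open layers are
consecutive, and these cuts are edge-disjoint.

In the ladder $(u,j)$ put $x=\psi(u)$. There are three indices $i$ for
which $Z_i$ and $Z_{i+1}$ are both closed. They are $0,2x-1,2x$ if
$x\le j$, and $2x-2,2x-1,2m$ if $x>j$. The three commodities $\{s,\rho\}$
take the corresponding cuts $Z_{i+1}\cup\dots\cup Z_{2m+1}$. All ladder
edges now have load at most $1$.

Consider a test. Both commodities of a slot of class $i$ are still
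without a cut only if $\psi(u_i)\in\type(Y_i)\cap\type(Y_i')$. In that
case $\psi(v)$ lies in the projection of this intersection, so by the
definition of a pattern it happens for at most one class. Choose a vertex
in each of the $N$ sets of Lemma~\ref{lem:double}(i). No vertex is chosen
more than four times, so the sets can be matched to distinct slots inside
them. Give each set to a remaining commodity of its slot, if there is
one. At most $R-N+Q$ commodities of the test are left. Each of them takes
the whole copy of $H$ as its cut, which loads only the edge $h\rho$.
\end{proof}

\begin{lemma}\label{lem:no}
If $\varphi$ is unsatisfiable, no solution has $\ell_e\le2c_e$ for all
$e$.
\end{lemma}

\begin{proof}
Suppose that there is such a solution. For each commodity $a$, take the
component of one of its terminals in $(V,E\setminus E_a)$, and complement
it if it contains $\rho$. This gives a cut $X_a$ that contains exactly
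one terminal of $a$ and has $\delta(X_a)\subseteq E_a$. Say that a
commodity of a test is {\em served by its layer} if $X_a$ contains its
ladder terminal. Call an inner layer {\em blocked} if it serves at most
$4m+2$ commodities.

Every ladder has a blocked layer. Indeed, a path from $\rho$ to $s$ with
one vertex in each layer has $2m+1$ edges, and so carries total load at
most $4m+2$. In particular, at most $4m+2$ of the cuts contain $s$. If no
layer is blocked, then every inner layer has a terminal whose commodity's
cut contains that terminal but not $s$. The path through these $2m$
terminals is crossed at least twice by each of the $2m$ cuts, and at
least once by each of the three cuts for $\{s,\rho\}$. Its total load is
at least $4m+3$, which is impossible.

Next we show that every $u\in U$ has two blocked layers, possibly equal,
whose types have at most three labels in common. Choose a blocked layer
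in each ladder $(u,j)$. If the layer chosen for $j=0$ has odd index, or
the one chosen for $j=m$ has even index, then its type is a singleton and
we take it twice. Otherwise there is a $j$ such that the chosen index is
even for $j-1$ and odd for $j$. These two layers have types
$\{j,\dots,m\}\cup\{x\}$ and $\{1,\dots,j\}\cup\{x'\}$, whose
intersection is contained in $\{j,x,x'\}$.

Let $L(u)$ be the intersection of the two types. By \eqref{eq:agree}, the
probability that two of the projected lists of a random $q$-star
intersect is at most $\binom q2\cdot9\eta<1$. So there is a pattern all
of whose layers are blocked. These layers serve at most $2q(4m+2)$
commodities altogether. Hence in some test for this pattern no commodity
is served by its layer.

For each of the $2R$ commodities of that test, $X_a$ contains the vertex
of its slot. At most $2(R-N+Q)$ of these cuts contain $h$, since every
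such cut loads $h\rho$. Intersect the others with the copy of $H$. We
obtain at least $2N-2Q$ nonempty sets that avoid $h$ and have loads at
most $2c_e$. By \eqref{eq:Q}, $2N-2Q\ge2N-K$, contradicting
Lemma~\ref{lem:double}(ii).
\end{proof}

To finish, replace each edge $e$ by a path of $c_e$ edges of unit
capacity. All capacities are polynomially bounded, so this takes
polynomial time. The solution of Lemma~\ref{lem:yes} becomes
edge-disjoint if the commodities that use $e$ take different edges of its
path. Conversely, a solution of load at most $2$ in the subdivided graph
gives one with $\ell_e\le2c_e$ in the original graph, by letting a
commodity use $e$ whenever it uses an edge of the path. Together with
Lemma~\ref{lem:no}, this proves Theorem~\ref{thm:hard}. \qed

\section{Concluding Remarks}

We have determined the best approximation ratio for $s$-$t$ cut packing,
but not for the general MCP. Assuming P${}\ne{}$NP, the latter is either
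$3$ or $4$. Indeed, scaling as in the proof of Theorem~\ref{thm:main},
capping the capacities at $k$ and subdividing the edges reduces the
problem to unit-capacity instances with $\OPT=1$. On these, any ratio
below $4$ gives load at most $3$.

Our algorithm already has $\ell_e\le3c_e$ unless $c_e=1$ and both ends of
$e$ are terminals. Can the fourth unit of load on these edges be avoided?

\end{document}
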